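\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\title{When limit formulas for Sobolev norms are $\Gamma$-limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brezis, Seeger, Van Schaftingen and Yung showed that for $1<p<\infty$ and $\ga\neq0$ the non-convex functionals
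\[
\la^p\iint_{|u(x)-u(y)|>\la|x-y|^{1+\ga/p}}|x-y|^{\ga-N}\dif x\dif y
\]
converge pointwise to an explicit multiple of $\|\nabla u\|_{L^p(\R^N)}^p$. Whether their $\Gamma$-limit is the same multiple was open for all $\ga>0$ and all $\ga<-p$. We settle this question in every dimension for $|\ga|\ge\ga_0(p)$. For positive $\ga$ the two limits agree if and only if $N\ge3$, and for negative $\ga$ if and only if $N\ge4$. In the lower dimensions they differ for every $\ga$ of the given sign, and for $0<\ga<2p/(p-1)$ they differ in every dimension. The main step is to show, using the decay of Fourier transforms of surface measures, that affine functions minimize the functionals for each fixed $\la$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a family of formulas which express $\|\nabla u\|_{L^p(\R^N)}$ through superlevel sets of difference quotients. We ask whether they remain valid, as lower bounds with the same constant, when the function is allowed to vary with the level.

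We first fix notation and recall two known results. For $1\le p<\infty$, $\ga\ne0$ and $\la>0$ let $\mathrm{d}\nu_\ga=|x-y|^{\ga-N}\dif x\dif y$ and
\[
E_\la[u]=\{(x,y)\in\R^N\times\R^N: x\ne y,\ |u(x)-u(y)|>\la|x-y|^{1+\ga/p}\},\qquad
\Phi_\la[u]=\la^p\nu_\ga(E_\la[u]).
\]
We write $\la\to\la_*$ for $\la\to\infty$ if $\ga>0$ and for $\la\searrow0$ if $\ga<0$. We put $\kappa(p,N)=\int_{\Sp}|\om_1|^p\dif\om$. For $p>1$ we let $p'=p/(p-1)$, and $\|\nabla u\|_p=\infty$ if $u\in L^1_\loc\setminus\dot W^{1,p}$.

Let $p>1$. Brezis, Seeger, Van Schaftingen and Yung \cite[Theorem 1.1]{BSVY} proved that
\begin{equation}\label{eq:pointwise}
\lim_{\la\to\la_*}\Phi_\la[u]=\frac{\kappa(p,N)}{|\ga|}\|\nabla u\|_p^p\qquad\text{for all }u\in\dot W^{1,p}(\R^N).
\end{equation}
The cases $\ga=-p$ and $\ga=N$ go back to \cite{N06} and \cite{BVY}. Answering questions from \cite{BSVY,B}, Lin, Yang, Yang, Yuan and Zhang \cite{L1,L2} recently showed that for $\ga>0$ and for $\ga\le-1$
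\begin{equation}\label{eq:Gamma}
\big(\Gamma\text{-}\lim_{\la\to\la_*}\Phi_\la\big)[u]=c(N,p,\ga)\|\nabla u\|_p^p\qquad\text{in }L^1_\loc(\R^N),
\end{equation}
where $0<c(N,p,\ga)\le\kappa(p,N)/|\ga|$ is defined implicitly by a cell problem. Gobbino and Picenni \cite[Section 1]{GP} asked whether the $\Gamma$-limit equals the pointwise limit, and the question is recorded as open in \cite[Section 1.1]{P}. Our first result shows that for large $|\ga|$ it does, with the exception of the lowest dimensions.

\begin{theorem}\label{thm:main}
For each $1<p<\infty$ there is $\ga_0=\ga_0(p)$ with the following property. Suppose that
\begin{equation}\label{eq:range}
N\ge3\ \text{ and }\ \ga\ge\ga_0,\qquad\text{or}\qquad N\ge4\ \text{ and }\ \ga\le-\ga_0.
\end{equation}
If $u_\la\to u$ in $L^1_\loc(\R^N)$ as $\la\to\la_*$, then
\begin{equation}\label{eq:liminf}
\liminf_{\la\to\la_*}\Phi_\la[u_\la]\ge\frac{\kappa(p,N)}{|\ga|}\|\nabla u\|_p^p .
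\end{equation}
Hence \eqref{eq:pointwise} also holds in the sense of $\Gamma$-convergence, and $c(N,p,\ga)=\kappa(p,N)/|\ga|$.
\end{theorem}

Both restrictions on the dimension are sharp, and some restriction on $\ga$ is needed in every dimension.

\begin{theorem}\label{thm:fail}
Let $1<p<\infty$. In each of the following cases \eqref{eq:liminf} fails for some $u\in C_c^\infty(\R^N)$ and some family $u_\la$ converging uniformly to $u$:
\begin{enumerate}[(i)]
\item $0<\ga<2p'$ and $N\ge1$;
\item $\ga>0$ and $N\le2$;
\item $\ga<0$ and $N\le3$.
\end{enumerate}
\end{theorem}

\begin{remarks*}
(i) Since $\ga_0$ does not depend on $N$, the theorems apply to the case $\ga=N$ of \cite{BVY}, where $\nu_\ga$ is Lebesgue measure. In that case \eqref{eq:pointwise} is a $\Gamma$-limit if $N\ge\max\{3,\ga_0(p)\}$, and it is not if $N<2p'$.

\noindent(ii) For $|\ga|\ge\ga_0$ the quotient $c(N,p,\ga)/\kappa(p,N)$ depends on $N$. Thus \eqref{eq:liminf} cannot be obtained by applying a one-dimensional lower bound on each line.
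\end{remarks*}

Theorem \ref{thm:main} is a consequence of an exact inequality at fixed $\la$. For a ball $B$ let $\cP_B$ be the set of pairs $(x,y)$ with $x\in B$ or $y\in B$.

\begin{theorem}\label{thm:affine}
Let $1<p<\infty$ and assume \eqref{eq:range}. If $\ell$ is affine and $v$ is a bounded Borel function vanishing outside a ball $B$, then
\begin{equation}\label{eq:min}
\nu_\ga(E_\la[\ell+v]\cap\cP_B)\ge\nu_\ga(E_\la[\ell]\cap\cP_B)\qquad\text{for all }\la>0.
\end{equation}
\end{theorem}

The idea is as follows. The functional $\Phi_1$ compares difference quotients with the slope $t$ only at the distance $t^{p/\ga}$. If this distance did not depend on $t$, the functional would be convex. For large $|\ga|$ it varies slowly, and the resulting error is governed by a normal derivative of a measure on the hypersurface $z_1=|z|^{1+\ga/p}$. Convolution with such a distribution is bounded on $L^2$ when two principal curvatures do not vanish. For $\ga>0$ the hypersurface is convex, whereas for $\ga<0$ its meridians have an inflection point. This accounts for the dimensions $3$ and $4$.

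\subsubsection*{Historical comments}
As far as we know, the constant in \eqref{eq:Gamma} had been determined only for $\ga=-p$. There Nguyen \cite{N11} discovered that it is smaller than the constant in \eqref{eq:pointwise}, and Antonucci, Gobbino, Migliorini and Picenni \cite{AGMP} computed it. For $-1<\ga<0$ the $\Gamma$-limit is zero \cite{N25}. So these cases of Theorem \ref{thm:fail}(iii) are known. The explicit lower bounds for $c(N,p,\ga)/\kappa(p,N)$ in \cite{GP,P} decay exponentially in $|\ga|$: they are $\log2/(2^{\ga+1}-1)$ for $\ga>0$ and $2^\ga\log2$ for $\ga<-p$. For $p=1$, $\ga=-1$ and certain other interaction laws, equality of the $\Gamma$-limit and the pointwise limit was proved in \cite{AGP}. Of all these results our proofs use only \eqref{eq:pointwise}.

\subsubsection*{The case $p=1$}
For $p=1$ and $\ga>0$ jumps are cheaper than smooth transitions \cite{BSVY}. The question in \cite{GP} is then whether the $\Gamma$-limit is $\kappa(1,N)/(\ga+1)$ times the total variation. On the real line, where $\kappa(1,1)=2$, the answer is negative for $\ga\ge2$.

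\begin{proposition}\label{prop:p=1}
Let $N=p=1$ and $\ga\ge2$. There are a non-constant $u\in\dot W^{1,1}(\R)$ and functions $u_\la\to u$ uniformly such that
\[
\limsup_{\la\to\infty}\Phi_\la[u_\la]\le\frac{1-\ga^{-1}+e^{-1}}{1+\log(\ga-1)}\cdot\frac{2}{\ga+1}\|u'\|_1<\frac{2}{\ga+1}\|u'\|_1 .
\]
\end{proposition}

\subsection*{Outline of the paper}
Section \ref{sec:Fourier} contains a general estimate for nonlinear functionals of differences. We use it in Section \ref{sec:affine} to prove Theorem \ref{thm:affine}, and deduce Theorem \ref{thm:main} in Section \ref{sec:Gamma}. Theorem \ref{thm:fail} and Proposition \ref{prop:p=1} are proved in Section \ref{sec:fail}. Section \ref{sec:open} lists what remains open. Throughout we write
\[
\Delta_zv(x)=v(x+z)-v(x),\qquad g=\ga/p,\qquad s=1+g,\qquad r(t)=t^{1/g}.
\]
A \emph{simple} function is a compactly supported Borel function with finitely many values.

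\section{Bounding nonlinear difference functionals by Fourier transforms}\label{sec:Fourier}

In this section $N\ge2$ and $1<q\le3/2$, and constants may depend on $N$ and $q$.

\subsection{A measure of oscillation}
The function $\Theta(w)=(1+w^2)^{q/2}-1$ is convex and comparable to $\min\{w^2,|w|^q\}$, and $\Theta(aw)\le a^2\Theta(w)$ for $a\ge1$. For simple $v$ let
\[
\cD(v)=\sup_{|z|\le1}\int\Theta(\Delta_zv)\dif x,\qquad v_\rho(x)=\rho^{-1}v(\rho x).
\]

\begin{lemma}\label{lem:D}
Let $U=\{\om\in\Sp:1/4<\om_1<3/4\}$. For $z\in\R^N$ and $\rho>0$,
\begin{gather}
\int\Theta(\Delta_zv)\dif x\le C(1+|z|^2)\int_U\int\Theta(\Delta_\om v)\dif x\dif\om,\label{eq:D1}\\
\rho^N\cD(v_\rho)\le C\max\{\rho^2,\rho^{-2}\}\cD(v).\label{eq:D2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\Theta(w)=c\int_0^\infty(1-e^{-\theta w^2})e^{-\theta}\theta^{-1-q/2}\dif\theta$, so $\Theta$ is a positive superposition of the functions $1-\cos\eta w$. Plancherel's theorem for $e^{i\eta v}-1$ then gives a positive measure $\mu$, independent of $z$, with $\int\Theta(\Delta_zv)\dif x=\int(1-\cos z\cdot\xi)\dif\mu(\xi)$. Since $\int_U(1-\cos\om\cdot\xi)\dif\om\ge c\min\{1,|\xi|^2\}$, we get \eqref{eq:D1}. The left side of \eqref{eq:D2} equals $\sup_{|z|\le\rho}\int\Theta(\Delta_zv/\rho)\dif x$, and \eqref{eq:D2} follows.
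\end{proof}

\subsection{The main estimate}
Let $k(z,\sigma)$ be a bounded Borel function on $\R^N\times\R$ which vanishes for $|z|>2$. We set $\widehat k(\xi,\sigma)=\int k(z,\sigma)e^{-iz\cdot\xi}\dif z$ and
\[
\cK_k(v)=\iint\big[k(z,\Delta_zv(x))-k(z,0)\big]\dif x\dif z .
\]

\begin{proposition}\label{prop:K}
Let $A>0$ and $L\ge2$. Suppose that $\widehat k(\xi,\cdot)\in C^4(\R)$ and that for all $\xi$, $\sigma$
\begin{align}
|\partial_\sigma^j\widehat k(\xi,\sigma)|&\le A, &&0\le j\le2,\label{eq:hypA}\\
|\partial_\sigma^j\widehat k(\xi,\sigma)|&\le AL(1+|\xi|)^{j-2}, &&0\le j\le4.\label{eq:hypB}
\end{align}
Then $|\cK_k(v)|\le CA(\log L)^2\,\cD(v)$ for all simple $v$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta=1$.

\emph{Step 1: the mixed difference.} For simple $f$ let
\[
\cM(f)=\iint\zeta(x)\big[k(y-x,f(y)-f(x))-k(y-x,f(y))-k(y-x,-f(x))+k(y-x,0)\big]\dif x\dif y .
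\]
We claim that
\begin{equation}\label{eq:mixed}
|\cM(f)|\le CA(\log L)^2\int\Theta(f).
\end{equation}
Let $P_n$, $n\ge0$, be smooth self-adjoint Littlewood--Paley operators with $\sum P_n^2=I$, where $1+|\xi|\approx2^n$ on the support of the symbol of $P_n$. Put
\[
H(\xi,\alpha,\alpha')=\widehat k(\xi,\alpha'-\alpha)-\widehat k(\xi,\alpha')-\widehat k(\xi,-\alpha)+\widehat k(\xi,0).
\]
This vanishes if $\alpha\alpha'=0$. By Plancherel's theorem $\cM(f)=(2\pi)^{-N}\sum_n\cM_n$, where
\[
\cM_n=\sum_{\alpha,\alpha'\ne0}\int H(\xi,\alpha,\alpha')\,[P_n(\zeta\one_{f=\alpha})]^\wedge(\xi)\,\overline{[P_n\one_{f=\alpha'}]^\wedge(\xi)}\dif\xi .
\]
Let $a_n=2^{-n}/L$, $b_n=\min\{1,2^{-n}L\}$ and $(d_0,d_1,d_2)=(b_n,1,1/a_n)$. From \eqref{eq:hypA} and \eqref{eq:hypB} we get
\begin{equation}\label{eq:H}
|\partial_\alpha^j\partial_{\alpha'}^{j'}H|\le CA\,d_jd_{j'}\qquad\text{for }0\le j,j'\le2,\quad1+|\xi|\approx2^n .
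\end{equation}
For $i\ge1$ let $X_{\pm i}=\{ib_n<\pm f\le(i+1)b_n\}$. Every $h\in C^2(\R)$ with $h(0)=0$ satisfies
\begin{align*}
h(f)={}&h'(0)f\one_{|f|\le a_n}+\one_{|f|\le a_n}\int_0^f(f-\theta)h''(\theta)\dif\theta+\one_{a_n<|f|\le b_n}\int_0^fh'(\theta)\dif\theta\\
&+\sum_{i\ne0}\one_{X_i}\Big(h(ib_n)+\int_{ib_n}^fh'(\theta)\dif\theta\Big).
\end{align*}
This writes $h(f(x))$ as a superposition of terms $h^{(j)}(\theta)e(x)$. We apply it to $H$ in both $\alpha$ and $\alpha'$. By \eqref{eq:H}, each resulting term of $\cM_n$ is at most $CAd_jd_{j'}\|P_n(\zeta e)\|_2\|P_ne'\|_2$. With
\[
c_l=2^{-l}\,|\{2^{-l-1}<|f|\le2^{-l}\}|^{1/2},\qquad l\ge0,
\]
we obtain $|\cM_n|\le CA\,W_n(\zeta)W_n(1)$, where
\[
W_n(\zeta)=\|P_n(\zeta f\one_{|f|\le a_n})\|_2+\sum_{2^{-l}<2a_n}\frac{2^{-l}}{a_n}c_l+\sum_{a_n<2^{-l}<2b_n}c_l+b_n\sum_{i\ne0}|X_i|^{1/2}.
\]
It remains to bound the $\ell^2$ norms in $n$ of these four terms by $C\log L\,(\int\Theta(f))^{1/2}$.

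For the second and third terms this follows from Young's inequality, because $\sum c_l^2\le C\int\Theta(f)$ and $|l-n|\le1+\log_2L$ in the third sum. Since $\sum_{i\ne0}|i|^{-q}<\infty$, the square of the fourth term is at most $Cb_n^{2-q}\int_{|f|>b_n}|f|^q$. Here $\sum_{n:\,b_n<|f|}b_n^{2-q}$ is $O(|f|^{2-q})$ if $|f|\le1$, and $O(\log L)$ otherwise.

For the first term we use duality. For each $x$ the set of $n$ with $|f(x)|\le a_n$ is an initial segment. Hence
\[
\Big|\sum_n\langle P_n(\zeta f\one_{|f|\le a_n}),h_n\rangle\Big|\le C\|f\one_{|f|\le1}\|_2\,\Big\|\sup_m\Big|\sum_{n\le m}P_nh_n\Big|\Big\|_2 .
\]
The $m$th partial sum is obtained by applying a smooth frequency cutoff at scale $2^m$ to $\sum_nP_nh_n-\sum_{m<n\le m+C}P_nh_n$. So the supremum is at most $CM(\sum_nP_nh_n)+C\sup_nM(P_nh_n)$, where $M$ is the Hardy--Littlewood maximal operator. Its $L^2$ norm is at most $C(\sum\|h_n\|_2^2)^{1/2}$. This proves \eqref{eq:mixed}.

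\emph{Step 2: localization.} For $x_0\in\R^N$ let $m(x_0)$ be the mean of $v$ over $B(x_0,3)$, and let $f_{x_0}=(v(x_0+\cdot)-m(x_0))\one_{B(0,3)}$. By Jensen's inequality and \eqref{eq:D1},
\begin{equation}\label{eq:Poinc}
\iint\Theta(f_{x_0}(y))\dif y\dif x_0\le C\int_{|z|\le6}\int\Theta(\Delta_zv)\dif x\dif z\le C\cD(v).
\end{equation}
Inserting $1=\int\zeta(x-x_0)\dif x_0$ into $\cK_k(v)$ gives
\[
\cK_k(v)=\int\Big(\cM(f_{x_0})+\int Y(y,f_{x_0}(y))\dif y\Big)\dif x_0,
\]
where
\[
Y(y,\sigma)=\big([k(\cdot,\sigma)-k(\cdot,0)]*\zeta\big)(y)+\zeta(y)\big[\widehat k(0,-\sigma)-\widehat k(0,0)\big].
\]
By \eqref{eq:hypA} and Fourier inversion, $\partial_\sigma Y$ and $\partial_\sigma^2Y$ are $O(A)$. With $\eta=\partial_\sigma Y(\cdot,0)$ we therefore have $|Y(y,\sigma)-\sigma\eta(y)|\le CA\,\Theta(\sigma)$. The function $\eta$ is bounded and supported in $B(0,3)$. It has integral zero, since $\int Y(y,\sigma)\dif y$ is even in $\sigma$. Thus
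\[
\iint\eta(y)f_{x_0}(y)\dif y\dif x_0=\iint\eta(y)v(x_0+y)\dif y\dif x_0=0,
\]
and the proposition follows from \eqref{eq:mixed} and \eqref{eq:Poinc}.
\end{proof}

\subsection{Kernels with a curved discontinuity}
Since $L$ enters only through its logarithm, crude bounds suffice for \eqref{eq:hypB}. We use the following theorem of Littman (\cite{Lit}, see also \cite[Chapter VIII]{St}). If at least two principal curvatures of a smooth hypersurface are nonzero on the support of a smooth compactly supported density, then the Fourier transform of that density is $O((1+|\xi|)^{-1})$. The proof is by a partition of unity and stationary phase in two variables. It gives a constant which is linear in a $C^m$ norm of the density, $m=m(N)$, and polynomial in a $C^m$ norm of a defining function $F$ and in the reciprocals of the lower bounds for $|\nabla F|$ and for the two curvatures.

\begin{lemma}\label{lem:crude}
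Let $M\ge2$, let $J$ be an open interval, and let $k(z,\sigma)=b(z)\one_{F(z)<\sigma}$ with $b$ supported in $\{|z|\le2\}$. Suppose that the derivatives of order $m$ of $b$ and $F$ are $O_m(M^{m+1})$ within distance $1/M$ of $\operatorname{supp}b$. Suppose also that on $\operatorname{supp}b\cap F^{-1}(J)$ we have $|\nabla F|\ge1/M$, and that there the level sets of $F$ have two principal curvatures of modulus at least $1/M$. Then
\[
|\partial_\sigma^j\widehat k(\xi,\sigma)|\le CM^C(1+|\xi|)^{j-2},\qquad\sigma\in J,\quad0\le j\le4.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{d}\mu_\sigma=|\nabla F|^{-1}\mathrm{d}S$ on $\{F=\sigma\}$. Then $\partial_\sigma\widehat k=\int be^{-iz\cdot\xi}\dif\mu_\sigma$, and
\[
\partial_\sigma\int f\dif\mu_\sigma=\int\operatorname{div}\big(f|\nabla F|^{-2}\nabla F\big)\dif\mu_\sigma .
\]
So for $j\ge1$, $\partial_\sigma^j\widehat k$ is a polynomial of degree $j-1$ in $\xi$ whose coefficients are covered by Littman's theorem. For $j=0$ and $|\xi|\ge1$ we integrate by parts twice in the direction $\xi$, and apply Littman's theorem to the first boundary term.
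\end{proof}

We shall take $F(z)=\tau|z|^s-z_1$ with $\tau>0$. Its Hessian is $s\tau|z|^{s-2}(I+(s-2)|z|^{-2}z\otimes z)$. At a regular point of $F$, therefore, $N-2$ principal curvatures of the level set have modulus
\begin{equation}\label{eq:curv}
|s|\tau|z|^{s-2}/|\nabla F| ,
\end{equation}
and if $s\ge2$ the remaining one is at least as large.

\section{Proof of Theorem \ref{thm:affine}}\label{sec:affine}

\subsection{Reductions}\label{sec:red}
For given $p$ and $\ga$, we say that \emph{affine functions are minimal in $\R^N$} if \eqref{eq:min} holds for all $\ell$, $v$ and $B$ as in Theorem \ref{thm:affine}. The right side of \eqref{eq:min} is finite, since polar coordinates give
\begin{equation}\label{eq:affine-energy}
\la^p\nu_\ga(E_\la[\ell]\cap(B\times\R^N))=\frac{\kappa(p,N)}{|\ga|}|\nabla\ell|^p|B| .
\end{equation}
We use the method of rotations as in \cite{BVY,BSVY}, with planes in place of lines.

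\begin{lemma}\label{lem:slice}
If affine functions are minimal in $\R^n$, then they are minimal in $\R^N$ for all $N>n$.
\end{lemma}

\begin{proof}
By polar coordinates, every Borel set $E\subset\R^{2N}$ satisfies
\[
\nu_\ga(E)=c_{n,N}\int\int_{V^\perp}\iint_{V\times V}\one_E(x''+x,x''+y)|x-y|^{\ga-n}\dif x\dif y\dif x''\dif V,
\]
where $V$ ranges over the $n$-dimensional subspaces with their invariant measure. Apply \eqref{eq:min} in each plane $x''+V$.
\end{proof}

So in the rest of this section we may assume that
\[
N=3\text{ and }g>0,\qquad\text{or}\qquad N=4\text{ and }g<0,
\]
and that $|g|$ is large. \emph{All constants in this section may depend on $p$ but not on $g$.}

It suffices to treat simple $v$. Indeed, let simple functions $v_j$ vanishing outside $B$ converge uniformly to $v$. For $\la\ge\la_0>0$ all the sets $E_\la[\ell+v_j]\cap\cP_B$ lie in
\[
\{(x,y)\in\cP_B:\ \la_0|x-y|^s<|\nabla\ell||x-y|+2\sup\nolimits_j\|v_j\|_\infty\}.
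\]
This set has finite measure, because $s>1$ or $s<0$. By dominated convergence, \eqref{eq:min} passes to the limit for all but countably many $\la$. It then holds for all $\la$, as both sides are right continuous in $\la$.

The inequality is trivial for constant $\ell$. Otherwise a rotation and dilations of the domain and the range reduce it, for any $\ga\ne0$, to $\ell(x)=x_1$ and $\la=1$. Put
\[
G_v(\rho,t)=\int_{\Sp}\int\big[\one_{\om_1+\rho^{-1}\Delta_{\rho\om}v(x)>t}-\one_{\om_1>t}\big]\dif x\dif\om .
\]
This function is bounded, it is nonnegative for $t\ge1$, and
\begin{equation}\label{eq:Gscale}
G_v(\rho_0\rho,t)=\rho_0^N\,G_{v_{\rho_0}}(\rho,t).
\end{equation}
We use the symmetry in $(x,y)$ and substitute $y=x+r(t)\om$. The difference of the two sides of \eqref{eq:min} then becomes $2\cE(v)/|\ga|$, where
\begin{equation}\label{eq:E}
\cE(v)=\int_0^\infty pt^{p-1}G_v(r(t),t)\dif t .
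\end{equation}
We shall show that $\cE(v)\ge c\,\cD(v)$, where $\cD$ is defined with
\[
q=1+\beta,\qquad\beta=\min\{1/2,(p-1)/5\}.
\]

\subsection{Large slopes}
For measurable $u$ let $m_u(\rho,t)=\int_{\Sp}|\{x:\Delta_{\rho\om}u(x)>t\rho\}|\dif\om$. The next lemma holds in every dimension $N\ge2$.

\begin{lemma}\label{lem:large}
Let $|g|\ge1/\beta$, $h>0$, $1/2\le\rho\le2$ and $t_1\ge1$. Then
\[
\int_{8t_1^{1+\beta}}^\infty t^\beta m_u(h\rho,t)\dif t\le Ct_1^{-\beta}\int_{t_1}^\infty t^{p-1}m_u(hr(t),t)\dif t .
\]
\end{lemma}

\begin{proof}
Let $t\ge1$, $r=r(t)$ and $n=\lceil2/r\rceil+1$. Since $t^{-\beta}\le r\le t^\beta$, both $n$ and $nr$ lie in $[2,4t^\beta]$. A vector of length $h\rho$ is therefore a sum of $n$ vectors of length $hr$. If the increment of $u$ along it exceeds $8t^{1+\beta}h\rho\ge nthr$, then one of the $n$ partial increments exceeds $thr$. Integrating over translations and rotations of this polygon gives
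\[
m_u(h\rho,8t^{1+\beta})\le4t^\beta m_u(hr(t),t).
\]
Now change variables and use $t^{4\beta}\le t_1^{-\beta}t^{p-1}$ for $t\ge t_1$.
\end{proof}

Fix a smooth nondecreasing function $\psi_0$ on $(0,\infty)$ such that $\psi_0(t)\le pt^{p-1}$, with equality for $t\le1$, and $\psi_0(t)\approx t^\beta$ for $t\ge1$. For $t\ge1$ we have $G_v=m_{\ell+v}$. By Lemma \ref{lem:large} we can fix $t_1=t_1(p)>1$ and $t_2=8t_1^{1+\beta}$ such that $\psi_0(t)\le\frac p2t^{p-1}$ for $t\ge t_1$ and
\begin{equation}\label{eq:large}
\int_{t_2}^\infty\psi_0(t)G_v(\rho,t)\dif t\le\frac p2\int_{t_1}^\infty t^{p-1}G_v(r(t),t)\dif t,\qquad\tfrac12\le\rho\le2 .
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\delta=|g|^{-\eps_0}$, where $\eps_0\in(0,1/2)$ is a small constant chosen in Section \ref{sec:mid}. Define
\[
\psi(t)=\psi_0(t)\chi(t/\delta),\qquad\psi_1(t)=\psi(t)(1-\chi(t/t_2)),\qquad\phi(t)=pt^{p-1}(\chi(2t)-\chi(t)),
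\]
all extended by zero to $t\le0$. With $\tau$ running through $\delta,\delta/2,\delta/4,\dots$ we have
\begin{equation}\label{eq:split}
pt^{p-1}\ge\sum_\tau\tau^{p-1}\phi(t/\tau)+\psi_1(t)+\tfrac p2t^{p-1}\one_{t\ge t_1},\qquad\text{with equality for }0<t\le1 .
\end{equation}

\subsection{The convex main term}
We claim that
\begin{equation}\label{eq:convex}
\int_0^\infty\psi(t)G_v(\rho,t)\dif t\ge c_0\,\cD(v),\qquad\tfrac12\le\rho\le2 .
\end{equation}
By \eqref{eq:Gscale} and \eqref{eq:D2} we may take $\rho=1$. The function $\Psi(t)=\int_{-\infty}^t\psi$ is convex. Since $\int\Delta_\om v\dif x=0$, the left side of \eqref{eq:convex} equals $\iint R(\om_1,\Delta_\om v)\dif x\dif\om$, where
\[
R(a,w)=\Psi(a+w)-\Psi(a)-\psi(a)w\ge0 .
\]
For $\delta\le1/16$ we have $\Psi''\ge c$ on $[1/8,1]$, and $\psi(t)\approx t^\beta$ for $t\ge1$. Let $1/4<a<3/4$. Then $R(a,w)\ge c\,\Theta(w)$ for $w\ge-2$, and $R(-a,-w)\ge c\,\Theta(w)$ for $w\le-2$. As $\Delta_{-\om}v$ is a translate of $-\Delta_\om v$, the directions in $U\cup(-U)$ contribute at least $c\int_U\int\Theta(\Delta_\om v)\dif x\dif\om$. Now \eqref{eq:convex} follows from \eqref{eq:D1}.

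\subsection{Intermediate slopes}\label{sec:mid}
Let $\vartheta(\rho)=|g|\vartheta_0(|g|(\rho-1))$, where $\vartheta_0\in C_c^\infty(-1,1)$ is a fixed probability density.

\begin{lemma}\label{lem:mid}
If $\eps_0$ is small enough and $|g|$ is large, then
\[
\Big|\int\psi_1(t)G_v(r(t),t)\dif t-\iint\vartheta(\rho)\psi_1(t)G_v(\rho,t)\dif t\dif\rho\Big|\le C|g|^{-1/4}(\log|g|)^2\,\cD(v).
\]
\end{lemma}

\begin{proof}
The difference is $\cK_{k_1-k_0}(v)$, where, with $\Psi_1(t)=\int_{-\infty}^t\psi_1$,
\[
k_1(z,\sigma)=|g||z|^{g-N}\psi_1(|z|^g)\one_{|z|^s-z_1<\sigma},\qquad
k_0(z,\sigma)=|z|^{1-N}\vartheta(|z|)\Psi_1\Big(\frac{z_1+\sigma}{|z|}\Big).
\]
Both kernels are supported in $\{1/2\le|z|\le2\}$. We verify the hypotheses of Proposition \ref{prop:K} with $A=C|g|^{-1/4}$ and $L=|g|^C$.

The kernel $k_0$ is smooth, with derivatives bounded by powers of $|g|$ uniformly in $\sigma$. So it satisfies \eqref{eq:hypB}. For $F=|z|^s-z_1$ we have $|\nabla F|\ge|s|\delta-1\ge1$ on the support of $\psi_1(|z|^g)$. Hence $k_1$ satisfies \eqref{eq:hypB} by Lemma \ref{lem:crude} and \eqref{eq:curv}.

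Both kernels vanish for $\sigma\le-C$ and are independent of $\sigma$ for $\sigma\ge C$. It is therefore enough to prove \eqref{eq:hypA} for $j=1,2$ and $|\sigma|\le C$. We have
\[
\widehat k_1(\xi,\sigma)=\int_{\Sp}\int\psi_1(t)\one_{t-\sigma/r(t)<\om_1}\,e^{-ir(t)\om\cdot\xi}\dif t\dif\om .
\]
Only $t\in[\delta,2t_2]$ matters here. We may thus modify $r$ outside this interval so that $\|r-1\|_{C^m(\R)}\le C_m\delta^{-m-1}/|g|$ for all $m$. Then $t\mapsto t-\sigma/r(t)$ is a diffeomorphism of $\R$ close to a translation. Let $t(\om,\sigma)$ be the preimage of $\om_1$. With $\rho=r(t(\om,\sigma))$ and $b=\psi_1(t(\om,\sigma))\partial_\sigma t(\om,\sigma)$, the derivative $\partial_\sigma\widehat k_1$ equals
\begin{equation}\label{eq:I}
I(\xi,\sigma)=\int_{\Sp}b(\om,\sigma)e^{-i\rho(\om,\sigma)\om\cdot\xi}\dif\om .
\end{equation}
Put $b_0=\psi_1(\om_1+\sigma)$, and fix $m$ larger than the number of derivatives needed in Littman's theorem. For small $\eps_0$ the inverse function theorem gives, in the variables $(\om,\sigma)$,
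\begin{equation}\label{eq:close}
\|b_0\|_{C^m}\le K,\qquad\|b-b_0\|_{C^m}+\|\rho-1\|_{C^m}\le K/|g|,\qquad K=C\delta^{-C_1},
\end{equation}
with $C_1$ depending only on $m$. Likewise $\partial_\sigma\widehat k_0$ is the $\vartheta$-average of the integrals \eqref{eq:I} with constant $\rho$ and $b=\rho^{-1}\psi_1(\om_1+\sigma/\rho)$, and these also satisfy \eqref{eq:close}. We choose $\eps_0\le1/(8C_1)$, so that $K^2\le C|g|^{1/4}$.

We compare every integral of this form with $I_0=\int b_0e^{-i\om\cdot\xi}\dif\om$. The surfaces $\{\rho(\om,\sigma)\om\}$ are $C^m$-close to the sphere, so Littman's theorem applies to them uniformly. Estimating either the difference of the integrands or the two integrals separately, we find
\[
|I-I_0|\le CK^2\min\Big\{\frac{1+|\xi|}{|g|},\frac1{1+|\xi|}\Big\}\le CK^2|g|^{-1/2}.
\]
The same argument applies to $\partial_\sigma(I-I_0)$, apart from the additional term
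\[
-i\xi\cdot\int_{\Sp}\om\,b\,\partial_\sigma\rho\;e^{-i\rho\,\om\cdot\xi}\dif\om .
\]
By Littman's theorem and \eqref{eq:close}, this term is $O(K^2/|g|)$. This proves \eqref{eq:hypA} for $k_1-k_0$.
\end{proof}

\subsection{Small slopes}
Here the hypersurfaces need not be close to a sphere, and we compute directly.

\begin{lemma}\label{lem:small}
For large $|g|$ and $0<\tau\le\delta$,
\[
\int\phi(t/\tau)G_v(r(t),t)\dif t\ge-C\tau^{-2/|g|}\big(\log(|g|/\tau)\big)^2\,\cD(v).
\]
\end{lemma}

\begin{proof}
Let $\rho_0=r(\tau)$ and substitute $t=\tau|z|^g$. By \eqref{eq:Gscale} the integral equals $\rho_0^N\cK_k(v_{\rho_0})$, where
\[
k(z,\sigma)=|g|\tau|z|^{g-N}\phi(|z|^g)\one_{F(z)<\sigma},\qquad F(z)=\tau|z|^s-z_1 .
\]
Take $\chi_1\in C_c^\infty(-1/4,1/4)$ with $0\le\chi_1\le1$ and $\chi_1(0)=1$, and let $\widetilde k=\chi_1(\sigma)k$. Since $k\ge0$, we have $\cK_k\ge\cK_{\widetilde k}$. In view of \eqref{eq:D2}, it suffices to show that $\widetilde k$ satisfies the hypotheses of Proposition \ref{prop:K} with $A=C$ and $L=(|g|/\tau)^C$. By the Leibniz rule we may check them for $k$ and $|\sigma|<1/4$.

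Write $z=(z_1,z')$ and $\xi=(\xi_1,\xi')$. If $|F(z)|<1/4$ and $1/2\le|z|^g\le2$, then $|z_1|\le1/2$ and $1/2\le|z'|\le2$. So $|\nabla F|\ge|\nabla_{z'}F|\ge c\tau$ at such points. Now \eqref{eq:hypB} follows from Lemma \ref{lem:crude} and \eqref{eq:curv}.

We turn to \eqref{eq:hypA}. Clearly $|\widehat k|\le C\tau$. On $\{F=\sigma\}$ put
\[
y=|z|^s=\frac{z_1+\sigma}{\tau},\qquad R=|z'|=(y^{2/s}-z_1^2)^{1/2}.
\]
Integrating first in $z'$, in polar coordinates, we find
\[
\partial_\sigma\widehat k=\int a(y)W(R)e^{-iz_1\xi_1}\dif z_1,\qquad a(y)=\frac gs\,\phi(y^{g/s})\,y^{(1-N)/s},
\]
where $W(R)=2\pi J_0(R|\xi'|)$ if $N=3$, and $W(R)=4\pi|\xi'|^{-1}\sin(R|\xi'|)$ if $N=4$. The function $a$ is supported in $[1/4,4]$, and $a$, $a'$ and $W$ are $O(1)$. Hence $|\partial_\sigma\widehat k|\le C\tau$. We differentiate once more with $z_1$ fixed, and then take $y$ as the variable of integration:
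\[
\partial_\sigma^2\widehat k=\int\Big[a'(y)W(R)+\frac{a(y)y^{2/s-1}}{sR}W'(R)\Big]e^{-i(\tau y-\sigma)\xi_1}\dif y .
\]
If $N=4$, or if $|\xi'|\le1$, then $W'=O(1)$ and the integral is bounded.

Let $N=3$, so that $s$ is large and positive, and let $|\xi'|>1$. The asymptotics of $J_1$ give
\[
W'(R)=|\xi'|^{1/2}R^{-1/2}\big(c_+e^{iR|\xi'|}+c_-e^{-iR|\xi'|}\big)+O(1).
\]
The function $R^2=y^{2/s}-(\tau y-\sigma)^2$ of $y$ has second derivative at most $-c/s$. Hence $R''\le-c/s$, while $R'=O(1)$. We apply van der Corput's lemma for the second derivative \cite[Chapter VIII]{St} to the phases $\pm R|\xi'|-\tau y\xi_1$. It bounds the contribution of the two oscillating terms by
\[
Cs^{-1}|\xi'|^{1/2}(|\xi'|/s)^{-1/2}\le C .
\]
This proves \eqref{eq:hypA}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:affine}}
Since $G_v\ge0$ for $t\ge1$, inserting \eqref{eq:split} into \eqref{eq:E} gives a lower bound for $\cE(v)$. We estimate its three parts by Lemma \ref{lem:small}, by Lemma \ref{lem:mid}, and by the $\vartheta$-average of \eqref{eq:large}. We have $\psi_1+\psi_0\one_{t\ge t_2}\ge\psi$, with equality for $t\le1$. Hence \eqref{eq:convex} yields
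\[
\cE(v)\ge\Big(c_0-C|g|^{-1/4}(\log|g|)^2-C\sum_\tau\tau^{p-1-2/|g|}\big(\log(|g|/\tau)\big)^2\Big)\cD(v).
\]
The sum is $O(\delta^{(p-1)/2}(\log|g|)^2)$, and $\delta=|g|^{-\eps_0}$. So $\cE(v)\ge\frac12c_0\cD(v)\ge0$ as soon as $|g|$ exceeds a constant depending only on $p$. \qed

\section{From minimality of affine functions to the lower bound \eqref{eq:liminf}}\label{sec:Gamma}

In this section we prove Theorem \ref{thm:main}. By \eqref{eq:pointwise}, the constant family $u_\la=u$ is a recovery family, so only \eqref{eq:liminf} needs proof. We use the blow-up method of Fonseca and M\"uller \cite{FM}, together with truncations in the spirit of \cite{N11}.

Let $\la_j\to\la_*$ and $u_j\to u$ in $L^1_\loc$, and suppose that $\Phi_{\la_j}[u_j]\to\Lambda<\infty$. Put $h_j=\la_j^{-1/g}$, which tends to $0$ for either sign of $\ga$.

\subsection{Regularity of the limit}
As in \eqref{eq:E},
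\[
\Phi_{\la_j}[u_j]=\frac2{|\ga|}\int_0^\infty pt^{p-1}m_{u_j}(h_jr(t),t)\dif t .
\]
By Lemma \ref{lem:large}, $\int_8^\infty t^\beta m_{u_j}(h_j,t)\dif t$ stays bounded. Using also the symmetry $\om\mapsto-\om$, we see that $D_j(x,\om)=h_j^{-1}\Delta_{h_j\om}u_j(x)$ is bounded in $L^q(B\times\Sp)$ for every ball $B$. For $\varphi\in C_c^\infty(\R^N)$,
\[
\iint D_j(x,\om)\,\varphi(x)\,\om\dif x\dif\om\longrightarrow-\frac{|\Sp|}N\int u\,\nabla\varphi\dif x .
\]
As $q>1$, it follows that $\nabla u\in L^q_\loc$. Consequently \cite[Section 6.1]{EG}, for almost every $x_0$ the function $\ell(x)=u(x_0)+\nabla u(x_0)\cdot(x-x_0)$ satisfies
\begin{equation}\label{eq:diff}
\int_{B(x_0,\rho)}|u-\ell|\dif x=o(\rho^{N+1})\qquad\text{as }\rho\searrow0 .
\end{equation}

\subsection{The blow-up}
After passing to a subsequence, the measures
\[
\mu_j(X)=\la_j^p\nu_\ga(E_{\la_j}[u_j]\cap(X\times\R^N))
\]
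converge vaguely to a measure $\mu$ with $\mu(\R^N)\le\Lambda$. Fix $x_0$ as in \eqref{eq:diff}. Let $B=B(x_0,\rho)$, $d(x)=\operatorname{dist}(x,\R^N\setminus B)$, $M=|\nabla\ell|+1$, and
\[
w_j=\max\{\ell-d,\min\{u_j,\ell+d\}\},\qquad Z_j=\{x\in B:w_j(x)\ne u_j(x)\}.
\]
Then $w_j-\ell$ is bounded and vanishes outside $B$. Moreover
\[
|w_j(x)-w_j(y)|\le\max\{|u_j(x)-u_j(y)|,M|x-y|\},
\]
and the left side is at most $M|x-y|$ if $x\notin B$ or $y\notin B$. Let $S_j=\{(x,y):\la_j|x-y|^g<M\}$. A pair in $E_{\la_j}[w_j]\cap\cP_B$ which is not in $E_{\la_j}[u_j]\cap(B\times B)$ must then lie in $S_j$, and it has either a point in $Z_j$ or exactly one point in $B$. Now
\begin{gather*}
\la_j^p\nu_\ga(S_j\cap(Z_j\times\R^N))=|\ga|^{-1}|\Sp|M^p|Z_j|,\\
\la_j^p\nu_\ga(S_j\cap(B\times(\R^N\setminus B)))=\int_{|z|^g<M}|B\setminus(B-h_jz)|\,|z|^{\ga-N}\dif z\longrightarrow0,
\end{gather*}
the latter by dominated convergence. For every $\eps\in(0,1)$ we have
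\[
|Z_j|\le N\eps|B|+(\eps\rho)^{-1}\int_B|u_j-\ell|\dif x .
\]
Apply Theorem \ref{thm:affine} to a Borel representative of $w_j-\ell$, use \eqref{eq:affine-energy}, and let $j\to\infty$. This gives
\[
\frac{\kappa(p,N)}{|\ga|}|\nabla u(x_0)|^p\le\frac{\mu(\overline B)}{|B|}+CM^p\Big(\eps+\frac1{\eps\rho|B|}\int_B|u-\ell|\dif x\Big).
\]
Let $\rho\searrow0$, using \eqref{eq:diff}, and then $\eps\searrow0$. We find that the density of the absolutely continuous part of $\mu$ is at least $\kappa(p,N)|\ga|^{-1}|\nabla u|^p$ almost everywhere. Integration gives \eqref{eq:liminf}. \qed

\section{When the lower bound \eqref{eq:liminf} fails}\label{sec:fail}

In this section $\ga\ne0$ is fixed and constants may depend on it. Except in the last subsection, $1<p<\infty$.

\subsection{Minimality is necessary}

\begin{lemma}\label{lem:nec}
If affine functions are not minimal in $\R^N$, then \eqref{eq:liminf} fails for some $u\in C_c^\infty(\R^N)$ and some $u_\la\to u$ uniformly.
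\end{lemma}

\begin{proof}
After the normalization in Section \ref{sec:red}, there is a bounded function $v$, supported in a ball $B$, with
\[
\int(\one_{E_1[x_1+v]}-\one_{E_1[x_1]})\dif\nu_\ga=-3\eps<0 .
\]
Choose $u\in C_c^\infty$ with $u(x)=x_1$ on $(-2,2)^N$. Let $h=\la^{-1/g}$, let $K$ be large, and put
\[
u_\la(x)=u(x)+\sum_ih\,v\big((x-x^i)/h\big),
\]
where $x^i$ runs through $Kh\mathbb{Z}^N\cap(-1,1)^N$. Only pairs with a point in one of the balls $x^i+hB$ contribute to $\Phi_\la[u_\la]-\Phi_\la[u]$.

For large $K$ and small $h$, the pairs with $|x-y|\le Kh/2$ contribute at most $-2\eps h^N$ for each ball, by scaling. If $\ga<0$, the longer pairs contribute at most $CK^\ga h^N\le\eps h^N$ for each ball. If $\ga>0$, they do not belong to $E_\la[u_\la]$, since for them
\[
|u_\la(x)-u_\la(y)|\le C|x-y|\le(K/2)^g|x-y|\le\la|x-y|^s .
\]
There are at least $(Kh)^{-N}$ balls, so $\Phi_\la[u_\la]\le\Phi_\la[u]-\eps K^{-N}$. We conclude by \eqref{eq:pointwise}.
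\end{proof}

\subsection{The second variation}
Formula \eqref{eq:E} is valid for all $N$ and $\ga$.

\begin{lemma}\label{lem:second}
Let $N\ge2$, $v\in C_c^\infty(\R^N)$ and $V(z)=\int|\Delta_zv|^2\dif x$. Then $\eps^{-2}\cE(\eps v)\to Q(v)$ as $\eps\to0$, where, with $z=r(\om_1)\om$,
\begin{equation}\label{eq:Q}
Q(v)=\frac p{2g}\int_{\om_1>0}\frac{\om_1^{p-2}}{|z|^2}\big[(\ga-g-2)V(z)+z\cdot\nabla V(z)\big]\dif\om .
\end{equation}
\end{lemma}

\begin{proof}
Let $D=r(t)^{-1}\Delta_{r(t)\om}v(x)$. Then $\int D\dif x=0$, and $D$, $t\partial_tD$, $\nabla_\om D$ are uniformly bounded.

First let $t\le1/2$ and let $\eps$ be small. Fix a meridian from $-e_1$ to $e_1$, and let $D_0$ be the value of $D$ at its point with $\om_1=t$. On this meridian the set $\{\om_1+\eps D>t\}$ is an arc $\{\om_1>t-\eps D_0+O(\eps^2|D_0|)\}$. Since $\int D_0\dif x=0$ and $\int|D_0|\dif x\le C$, we get $|G_{\eps v}(r(t),t)|\le C\eps^2$. Hence for $0<\delta<1/4$, replacing $pt^{p-1}$ in \eqref{eq:E} by $\psi(t)=pt^{p-1}\chi(t/\delta)$ changes $\eps^{-2}\cE(\eps v)$ by $O(\delta^p)$.

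Now fix $\delta$, and let $\Psi(t)=\int_0^t\psi$. For small $\eps$ only $\om_1>\delta/2$ and a compact set of $x$ contribute. The function $t-\eps D$ is increasing for $t\ge\delta/4$, and it takes the value $\om_1$ at
\[
t_\eps=\om_1+\eps D+\eps^2D\,\partial_tD+O(\eps^3),
\]
with $D$ and $\partial_tD$ evaluated at $t=\om_1$. The modified integral is therefore
\[
\iint[\Psi(t_\eps)-\Psi(\om_1)]\dif x\dif\om=\frac{\eps^2}2\int_{\om_1>0}\partial_t\Big[\psi(t)\frac{V(r(t)\om)}{r(t)^2}\Big]_{t=\om_1}\dif\om+O(\eps^3).
\]
Since $|V|+|z\cdot\nabla V|\le C|z|^2$ and $p>1$, we may let $\delta\searrow0$ by dominated convergence. This gives \eqref{eq:Q}.
\end{proof}

By Lemmas \ref{lem:slice}, \ref{lem:nec} and \ref{lem:second}, Theorem \ref{thm:fail} follows if we find $v$ with $Q(v)<0$ in three cases: $N\ge3$ and $0<\ga<2p'$; $N=2$ and $\ga\ge2p'$; $N=3$ and $\ga<0$.

\subsection{Proof of Theorem \ref{thm:fail}: the case $\ga>0$}
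Let $\xi>0$, and let $f\in C_c^\infty$ with $\|f\|_2=1$. We take $v(x)=R^{-N/2}f(x/R)\cos\xi x_1$ and let $R\to\infty$. By Plancherel's theorem, $V(z)$ converges to $1-\cos\xi z_1$ together with its gradient, and $|V|+|z\cdot\nabla V|\le C_\xi|z|^2$. In the variable $y=z_1=\om_1^{s/g}$, the limit of $Q(v)$ is a positive multiple of
\[
I(\xi)=\int_0^1y^{\alpha-1}b(y)\big[s\alpha(1-\cos\xi y)+\xi y\sin\xi y\big]\dif y,
\]
where
\[
\alpha=\frac{\ga-g-2}s>-2,\qquad b(y)=(1-y^{2g/s})^{(N-3)/2}.
\]
Note that $\alpha<0$ exactly when $\ga<2p'$.

If $N\ge3$, then $b'$ is integrable, and integration by parts gives
\[
I(\xi)=\int_0^1y^{\alpha-1}\big(g\alpha\,b(y)-yb'(y)\big)(1-\cos\xi y)\dif y+O(1).
\]
As $y\searrow0$, the factor $g\alpha b-yb'$ tends to $g\alpha$. If $\alpha<0$, it follows that $I(\xi)\to-\infty$ as $\xi\to\infty$.

Let $N=2$ and $\alpha\ge0$. We split $I$ with a smooth cutoff near $y=1$. The part away from $y=1$ is $O(1)$, by the same integration by parts. Near $y=1$, $b$ is $(1-y)^{-1/2}$ times a smooth positive function. The standard endpoint asymptotics then give
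\[
I(\xi)=c\,\xi^{1/2}\sin(\xi-\pi/4)+O(1),\qquad c>0 .
\]
So $I$ takes negative values in this case too. \qed

\subsection{Proof of Theorem \ref{thm:fail}: the case $\ga<0$}
Let $N=3$. We use an example of Knapp type. The surface $\Sigma=\{r(\om_1)\om:\om_1>0\}$ lies in $\{z_1>0,\ |z|\ge1\}$. By \eqref{eq:Q} there is a finite measure $\mu$ on $\Sigma$, with smooth positive density, such that
\begin{equation}\label{eq:Qneg}
Q(v)=-\int_\Sigma z\cdot\nabla V\dif\mu+O(\|v\|_2^2).
\end{equation}
A meridian of $\Sigma$ has the polar equation $1/|z|=Y(\theta)$, where $Y=\cos^m\theta$ and $m=-1/g>0$. Its curvature is a multiple of
\[
Y+Y''=(1-m)\cos^{m-2}\theta\,(\cos^2\theta-m\sin^2\theta),
\]
which vanishes for some $\theta\in(0,\pi/2)$. Let $z^0\in\Sigma$ be such a point, and let $n$ be a unit normal there. We have $z^0\cdot n\ne0$, because $\Sigma$ is a radial graph. Use orthonormal coordinates $(y_1,y_2,y_3)$ along the meridian, the parallel and $n$. Near the origin, $\Sigma-z^0$ is a graph $y_3=O(|y_1|^3+y_2^2)$.

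In these coordinates let $T=\operatorname{diag}(R^{7/20},R^{11/20},R)$. As $R\to\infty$, the surface $T(\Sigma-z^0)$ converges locally to the plane $y_3=0$. Take $f_0\in C_c^\infty(\R^3)$ with $f_0\ge0$ and $\|f_0\|_2=1$, and let $\varphi(y)=\int f_0(x+y)f_0(x)\dif x$. Choose $a\in\R$ with $\iint\partial_3\varphi(y_1,y_2,a)\dif y_1\dif y_2\ne0$. Put
\[
f=(\det T)^{1/2}f_0\circ T,\qquad z^R=z^0-an/R,\qquad v_\pm=f\pm f(\cdot-z^R).
\]
For large $R$ we have $\|v_\pm\|_2^2=2$, and $V(z)=4\mp2\varphi(T(z-z^R))$ in a neighborhood of $\Sigma$. Hence
\[
\int_\Sigma z\cdot\nabla V\dif\mu=\mp(c+o(1))R^{1-7/20-11/20},\qquad c\ne0 .
\]
By \eqref{eq:Qneg}, one of $Q(v_+)$ and $Q(v_-)$ is negative for large $R$. \qed

\subsection{A sawtooth function: the proof of Proposition \ref{prop:p=1}}
Here $s=\ga+1$. Let $l=(\ga-1)^{1/s}\ge1$ and
\[
w(x)=sx-\ga\lfloor x/l\rfloor .
\]
With $a=s-\ga/l$, the function $w(x)-ax$ is $l$-periodic. For $r>0$ we have $\Delta_rw(x)=sr-\ga j$, where $j\le r+1$ is the number of jumps of $w$ in $(x,x+r]$.

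By convexity $sr-\ga\le r^s$. So $\Delta_rw(x)>r^s$ forces $j=0$, which holds for a proportion $(1-r/l)_+$ of all $x$. If $r\ge l$, then $-\Delta_rw\le\ga-r\le\ga-1\le r^s$. So $-\Delta_rw(x)>r^s$ forces $r<l$, hence $j=1$ and $r<\ga/s$. For such $r$, the proportion of $x$ with $j=1$ is $r/l$. The contribution to $\Phi_1[w]$ per unit length is therefore at most
\[
2\int_0^l\Big(1-\frac rl\Big)r^{\ga-1}\dif r+\frac2l\int_0^{\ga/s}r^\ga\dif r=\frac2{sl}\Big(\frac{l^s}\ga+\Big(1-\frac1s\Big)^s\Big)\le\frac2{sl}\Big(1-\frac1\ga+\frac1e\Big).
\]
On the other hand $al=sl-\ga\ge1+\log(\ga-1)$.

Let $\bar x=\min\{\max\{x,0\},1\}$ and $h=\la^{-1/\ga}$, and put $u(x)=a\bar x$, $u_\la(x)=h\,w(\bar x/h)$. Then $\|u_\la-u\|_\infty\le Ch$, so $E_\la[u_\la]$ contains only pairs with $|x-y|\le Ch$. Those of them which are not in $(0,1)^2$ contribute $O(h)$. Scaling now gives the first inequality of the proposition. The second holds because $\ga^{-1}+\log(\ga-1)\ge1/2>1/e$ for $\ga\ge2$. \qed

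\section{Perspectives and open problems}\label{sec:open}

\subsection{The threshold in $\ga$}
We have not computed $\ga_0(p)$; by Theorem \ref{thm:fail} it is at least $2p'$. Our results leave open the ranges $2p'\le\ga<\ga_0$ for $N\ge3$, and $-\ga_0<\ga\le-1$, $\ga\ne-p$, for $N\ge4$. Nonnegativity of the explicit form \eqref{eq:Q} is necessary for \eqref{eq:liminf}. Is it also sufficient?

\subsection{The constant when there is a gap}
In the cases of Theorem \ref{thm:fail} we have shown that the $\Gamma$-limit is smaller than the pointwise limit, but we have not determined it.

\subsection{The case $p=1$}
The proof of Theorem \ref{thm:affine} uses the strict convexity of $t^p$. We do not know whether, for $p=1$, the constant $\kappa(1,N)/(\ga+1)$ is the correct one for small $\ga>0$, or in higher dimensions.

\end{document}
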